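\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbf{P}}

\title{Quantitative Convergence to the Planar IIC by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hillairet proved that critical planar percolation conditioned on a one-arm event converges to the Incipient Infinite Cluster (IIC) with a total variation error of at most the dual one-arm probability. We give a simpler proof of this theorem. We read the one-arm event as a constraint on the closed sites, and we bound the influence of a boundary condition by an induction which removes one site from the domain. The argument starts from the definitions and needs no coupling, stopping time or correlation inequality. It also applies to other triangulations of the plane, at any parameter.
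\end{abstract}

\section{Introduction}

In Bernoulli site percolation, a model going back to Broadbent and Hammersley \cite{bh57}, the sites of a graph are independently coloured black (open) with probability $p$ and white (closed) otherwise. On the triangular lattice the critical parameter is $\frac12$, and at this value all clusters are almost surely finite \cite{ke82}. Kesten \cite{ke86} showed that one can nevertheless make sense of conditioning the cluster of the origin to be infinite: the measures
\begin{equation}\label{eq:iic}
\Prob_{1/2}\big(\,\cdot \mid \text{a black path joins $0$ to distance $n$}\big)
\end{equation}
converge as $n\to\infty$. Their limit is called the Incipient Infinite Cluster (IIC). It also describes the neighbourhood of a typical site of a large critical cluster \cite{jar03}, and dynamical percolation at a typical exceptional time \cite{hps15}. This note gives an elementary proof that the measures \eqref{eq:iic} converge, with the explicit speed found by Hillairet \cite{hil25}.

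\subsection{Previously known speeds of convergence}

Let $\T$ be the triangular lattice, whose sites are the hexagons of the honeycomb tiling, and let $\Prob=\Prob_{1/2}$. We write $\Lambda_n$ for the ball of radius $n$ around $0$ in the graph distance, and $\partial V$ for the set of sites outside a set $V$ which have a neighbour in $V$. The event $\{A\leftrightarrow B\}$ (resp.\ $\{A\leftrightarrow^* B\}$) occurs if there is a path from $A$ to $B$ whose sites, the two endpoints excepted, are all black (resp.\ white). These are the conventions of \cite[Section~2.1]{hil25}. For $1\le k\le m\le n$, the quantity to be bounded is
\[
d(k,m,n):=\sup_E\Big|\Prob\big(E\mid 0\leftrightarrow\partial\Lambda_m\big)-\Prob\big(E\mid 0\leftrightarrow\partial\Lambda_n\big)\Big|\,,
\]
where $E$ ranges over the events determined by the colours in $\Lambda_k$.

Three methods have been used, and we refer to \cite[Section~1.1]{hil25} for a detailed comparison. Kesten's transfer matrices give the bound $\exp(-(\log(m/k))^{1/2-\eta})$ for any $\eta\in(0,\frac12)$ and $m/k$ large. The scale-by-scale coupling of Schramm and of Garban, Pete and Schramm \cite{gps13} gives $(k/m)^c$ for an unspecified $c>0$. Hillairet \cite{hil25} couples the two conditioned measures site by site above a third, unconditioned configuration. This gives the explicit bound stated below, by the simplest earlier proof that we know of. A coupling of this kind has since been used for a dependent model related to the Ising model \cite[Proposition~3.16]{ahl26}.

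\subsection{Main result}

Our contribution is a new proof of the following statement.

\begin{theorem}[{\cite[Theorem~1.3]{hil25}}]\label{thm:main}
For all integers $1\le k\le m\le n$,
\[
d(k,m,n)\le \Prob\big(\Lambda_k\leftrightarrow^*\partial\Lambda_m\big)\,.
\]
\end{theorem}

By colour symmetry and the work of Lawler, Schramm and Werner \cite{lsw02}, the right-hand side is $(k/m)^{5/48+o(1)}$ as $m/k\to\infty$. As in \cite{hil25}, this yields a polynomial speed.

\begin{corollary}
For every $\eta>0$, we have $d(k,m,n)\le (k/m)^{5/48-\eta}$ whenever $n\ge m$ and $m/k$ is large enough.
\end{corollary}

\subsection{Generalisation to planar triangulations}

Let $G$ be a locally finite triangulation of the plane in which each cycle encloses finitely many faces, and let $p\in(0,1)$. Take finite sets of sites $K\subseteq V\subseteq V'$ with $0\in K$, such that $G\setminus V$ and $G\setminus V'$ are connected. Replacing $\Lambda_k,\Lambda_m,\Lambda_n$ by $K,V,V'$ throughout Section~\ref{sec:proofs} proves that, for every event $E$ determined by the colours in $K$,
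\begin{equation}\label{eq:general}
\Big|\Prob_p\big(E\mid 0\leftrightarrow\partial V\big)-\Prob_p\big(E\mid 0\leftrightarrow\partial V'\big)\Big|\le\Prob_p\big(K\leftrightarrow^*\partial V\big)\,.
\end{equation}
If there is almost surely no infinite white cluster, the right-hand side tends to $0$ as $V$ exhausts $G$, so the conditioned measures converge. For balls with connected complement, \eqref{eq:general} is the extension stated in \cite[Section~1.3]{hil25}. Other balls should first have their holes filled in.\footnote{This precaution is needed. Take nested triangles $T_j$, $j\ge -N$, with consecutive ones joined as in an octahedron. Let $0\in T_0$, $p=\frac12$, $k=2$, $m=N-1$, $n=N+2$, and let $E$ be the event that $T_1$ is white. An arm to radius $n$ must cross $T_1$, so $\Prob(E\mid 0\leftrightarrow\partial\Lambda_n)=0$. The existence of an arm to radius $m$ ending on the side $j<0$ is independent of $E$, and by symmetry has probability at least $\frac12\Prob(0\leftrightarrow\partial\Lambda_m)$. Hence $\Prob(E\mid 0\leftrightarrow\partial\Lambda_m)\ge\frac1{16}$, whereas $\Prob(\Lambda_k\leftrightarrow^*\partial\Lambda_m)\to0$ as $N\to\infty$.}

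\subsection{Proof overview}

We look only at the white sites. The one-arm event says that they do not cut the origin off from the outside, and in the plane this constraint can be checked separately on two white sets which do not touch (Lemma~\ref{lem:union}). A white boundary condition therefore has no influence on a domain which it does not touch. If it does touch the domain, at a site $x$, we condition on the colour of $x$. The resulting recursion for its influence is dominated by the recursion for the probability of a white connection (Lemma~\ref{lem:induction}), and the theorem follows.

The proof in \cite{hil25} builds three coupled configurations along an adaptive exploration, identifies their laws, and orders them by the FKG inequality. It then stops the exploration, shows that a connected black cutset has been revealed, and applies a Markov property across this cutset at each later step. Here no configuration is constructed and no cutset has to be found. The only probabilistic operation in the induction is to condition on one site.

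We do keep Hillairet's central idea, which is to grow the white cluster of the boundary at the unconditioned rate: our induction step is the analytic counterpart of one step of that exploration. Comparisons of this type between boundary conditions and independent percolation go back to the disagreement percolation of van den Berg and Maes \cite{bm94} and to Newman's uniqueness theorem for spin glasses \cite{new94}. Lemma~\ref{lem:union} is a classical fact, the discrete form of Janiszewski's theorem, and the parity proof that we include is adapted from Tim\'ar \cite{tim13}.

\subsection{Perspectives}

The induction uses two properties of the constraint on white sets: it passes to subsets, and it passes to the union of two sets which do not touch. Lemma~\ref{lem:induction} thus holds on any finite graph, for any constraint with these two properties. On the other hand, we replace the conditional probability that a site is black by its lower bound $p$, as \cite{hil25} does. The question of the optimal exponent, raised there, is not addressed by this note.

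\section{Proofs}\label{sec:proofs}

\subsection{Setting}

Sites are black with probability $p\in(0,1)$, the case of Theorem~\ref{thm:main} being $p=\frac12$. We write $W_D$ for the set of white sites in $D$. Fix $k\le m\le n$ and an event $E$ determined by the colours in $\Lambda_k$. We identify configurations with their sets of white sites, so that whether $X\in E$ depends only on $X\cap\Lambda_k$.

Fix a site $z\notin\Lambda_n$, and call a set $X\subseteq\Lambda_n$ \textbf{passable} if some path from $0$ to $z$ avoids $X\setminus\{0\}$. Subsets of passable sets are passable. For $r\in\{m,n\}$, the set $\T\setminus\Lambda_r$ is connected and contains $z$, so
\begin{equation}\label{eq:arm}
\{0\leftrightarrow\partial\Lambda_r\}=\{W_{\Lambda_r}\text{ is passable}\}\,.
\end{equation}

\subsection{Passable sets which do not touch}

\begin{lemma}\label{lem:union}
If $X$ and $Y$ are disjoint passable sets with no edge between them, then $X\cup Y$ is passable.
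\end{lemma}

\begin{proof}
We may assume $0\notin X\cup Y$. Let $U$ be the component of $0$ in $\T\setminus(X\cup Y)$, and suppose that $z\notin U$. Mark the edges between $U$ and $X$. A path avoiding $X$ uses no marked edge, and a path avoiding $Y$ uses one exactly when it enters or leaves $U$.

Every triangular face avoids $X$ or avoids $Y$, so it has an even number of marked edges. Since a cycle is the sum modulo $2$ of the faces it encloses, every closed walk uses marked edges an even number of times. But if we go from $0$ to $z$ avoiding $Y$ and return avoiding $X$, this number is odd, a contradiction.
\end{proof}

\subsection{Site-by-site induction}

Let $D$ and $S$ be disjoint subsets of $\Lambda_n$. For a passable set $X\subseteq S$, which plays the role of a boundary condition for the domain $D$, define
\begin{align*}
f_D(X)&:=\Prob\big(X\cup W_D\in E \;\big|\; X\cup W_D\text{ is passable}\big)\,,\\
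q_D(S)&:=\Prob\big(S\cup W_D\text{ contains a path from $S$ to $\Lambda_k$}\big)\,.
\end{align*}
The conditioning is legitimate because $W_D$ is empty with positive probability.

\begin{lemma}\label{lem:induction}
For all disjoint $D,S\subseteq\Lambda_n$ and all passable $X,Y\subseteq S$,
\[
|f_D(X)-f_D(Y)|\le q_D(S)\,.
\]
\end{lemma}

\begin{proof}
We use induction on $|D|$. If $S$ meets $\Lambda_k$, then $q_D(S)=1$ and there is nothing to prove, so assume that $S\cap\Lambda_k=\emptyset$.

Suppose first that no site of $D$ is adjacent to $S$, which covers the case $D=\emptyset$. By Lemma~\ref{lem:union}, $X\cup W_D$ is passable if and only if $W_D$ is. Also $X\cup W_D\in E$ if and only if $W_D\in E$. The same holds for $Y$, so $f_D(X)=f_D(\emptyset)=f_D(Y)$.

Otherwise, choose $x\in D$ adjacent to $S$, and set $D':=D\setminus\{x\}$ and $S':=S\cup\{x\}$. A path starting at $x$ can be extended to start in $S$, so conditioning on the colour of $x$ gives
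\begin{equation}\label{eq:q}
q_D(S)=p\,q_{D'}(S)+(1-p)\,q_{D'}(S')\,.
\end{equation}
Likewise,
\[
f_D(X)=a\,f_{D'}(X)+(1-a)\,f_{D'}(X\cup\{x\})\,,
\]
where $a$ is the probability that $x$ is black given that $X\cup W_D$ is passable. (If $X\cup\{x\}$ is not passable, then $a=1$ and the last term is omitted.) Passability is at least as likely when $x$ is black as when $x$ is white, so $a\ge p$ by Bayes' formula. Splitting $a$ as $p+(a-p)$, we get
\[
f_D(X)=p\,f_{D'}(X)+(1-p)\,u_X\,,
\]
where $u_X$ is a convex combination of values of $f_{D'}$ at passable subsets of $S'$. Decompose $f_D(Y)$ in the same way. The induction hypothesis for $(D',S)$ gives $|f_{D'}(X)-f_{D'}(Y)|\le q_{D'}(S)$, and for $(D',S')$ it gives $|u_X-u_Y|\le q_{D'}(S')$. Therefore
\[
|f_D(X)-f_D(Y)|\le p\,q_{D'}(S)+(1-p)\,q_{D'}(S')\overset{\eqref{eq:q}}{=}q_D(S)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

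\begin{proof}
Take $D=\Lambda_m$ and $S=\Lambda_n\setminus\Lambda_m$. By \eqref{eq:arm}, $\Prob(E\mid 0\leftrightarrow\partial\Lambda_m)=f_D(\emptyset)$. By \eqref{eq:arm} again, conditioning on $W_S$ shows that $\Prob(E\mid 0\leftrightarrow\partial\Lambda_n)$ is an average of values $f_D(X)$ over passable sets $X\subseteq S$. By Lemma~\ref{lem:induction}, the two probabilities differ by at most $q_D(S)$.

Finally, consider a path in $S\cup W_D$ from $S$ to $\Lambda_k$. Its last site in $S$ lies in $\partial\Lambda_m$, and all its later sites are white. Hence $q_D(S)\le\Prob(\Lambda_k\leftrightarrow^*\partial\Lambda_m)$.
\end{proof}

\begin{remark}
The theorem remains true if the two endpoints of the dual arm are also required to be white. Indeed, Lemma~\ref{lem:induction} applied to the pair $(D,X)$ gives $|f_D(X)-f_D(\emptyset)|\le q_D(X)$, so the difference above is at most $\mathbf{E}[q_D(W_S)\mid 0\leftrightarrow\partial\Lambda_n]$. As functions of the white set, $q_D(W_S)$ is increasing and the indicator of the one-arm event is decreasing. Such functions are negatively correlated under a product measure \cite{har60}, so this expectation is at most $\mathbf{E}[q_D(W_S)]$. The latter is at most the probability that an entirely white path joins $\Lambda_k$ to $\partial\Lambda_m$.
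\end{remark}

\end{document}
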